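\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pH}{p_{\cH}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Sharp and nearly sharp thresholds for Maker--Breaker games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
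We study Maker--Breaker games with winning sets of bounded size, played on random boards. For every $3$-uniform hypergraph with $N$ vertices, $\Omega(N^2)$ edges, and bounded pair degrees, we show that the unbiased game on a random set of vertices has a sharp threshold at $\rho^{-1/2}$, where $\rho$ is the largest eigenvalue of the matrix of pair degrees. This settles the question of sharpness for the Rado games given by a homogeneous equation in three variables. For instance, the threshold for the Schur game on a random subset of $\{1,\dotsc,N\}$ is $\sqrt{\arctan(3/4)/N}$.

For winning sets of a large size $s$, we give conditions that determine the threshold up to a factor of $1+O(\log s/s)$. We verify them for the van der Waerden game and for the $H$-game on the edges of $G_{n,p}$, where $H$ is any strictly $2$-balanced graph.
\end{abstract}

\maketitle

\section{Introduction}

In the $(1:b)$ \emph{Maker--Breaker game} on a hypergraph, two players take turns claiming unclaimed vertices. Maker, who starts, claims one vertex per turn and Breaker claims $b$. Maker wins if she claims all vertices of an edge, and Breaker wins otherwise. The game is \emph{unbiased} if $b=1$. Many of the best-known examples come from Ramsey theory. In the \emph{$H$-game}, the players claim edges of a graph and Maker wants a copy of $H$. In Beck's \emph{van der Waerden game}~\cite{Bec81}, they claim integers and Maker wants an arithmetic progression of a given length. More generally, in a \emph{Rado game}~\cite{KRSS}, she wants a solution, with distinct entries, to a given linear system.

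Stojakovi\'c and Szab\'o~\cite{SS} initiated the study of such games on random boards. Let $V_p$ be the random set that contains each element of a finite set $V$ independently with probability $p$. Enlarging the board never hurts Maker, so her win on $V_p$ has a threshold~\cite{BT}. A threshold $\hat p$ is \emph{sharp} if, for every $\eps>0$, the probability that Maker wins tends to zero when $p\le(1-\eps)\hat p$ and to one when $p\ge(1+\eps)\hat p$. Sharp thresholds are known for several games whose winning sets are spanning subgraphs, such as the Hamilton cycle game~\cite{HKSS}. For most $H$-games~\cite{MS,NSS} and many Rado games~\cite{Han}, the threshold is known to have the same order as that of the corresponding Ramsey problem, but it has been located only up to a constant factor.

For Ramsey properties, this factor can often be removed with the help of Friedgut's criterion~\cite{Fri}; see the work of Friedgut, Kuperwasser, Samotij, and Schacht~\cite{FKSS} and the references there. No comparable argument is available for games. Larcher~\cite{Lar}, who conjectured that the game on a binomial random hypergraph has a sharp threshold, pointed out that the usual way of applying the criterion breaks down. To the best of our knowledge, no Rado game has been shown to have a sharp threshold.

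We prove two general theorems about games on random induced subhypergraphs. The first finds the sharp threshold when the winning sets are triples. The second applies to large winning sets and leaves a gap that vanishes as their size grows. Both are stated in Section~\ref{sec:main}. Here we describe their consequences.

\subsection{Rado games in three variables}

Write $[N]=\{1,\dotsc,N\}$ and let $a_1,a_2,a_3$ be nonzero integers, not all of the same sign. Consider the unbiased Rado game for the equation
\begin{equation}\label{eq:rado}
  a_1x_1+a_2x_2+a_3x_3=0 .
\end{equation}
This includes the van der Waerden game for three-term progressions and the \emph{Schur game}, given by $x_1+x_2=x_3$. Hancock~\cite{Han} proved that there are positive constants $c_0$ and $c_1$ such that a.a.s.\ Breaker wins on $[N]_p$ if $p\le c_0N^{-1/2}$ and Maker wins if $p\ge c_1N^{-1/2}$. We close this gap.

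\begin{thm}\label{thm:rado}
For every equation~\eqref{eq:rado}, there is a constant $c>0$ such that, for all $\eps>0$,
\[
\lim_{N\to\infty}\Pr\big(\text{Maker wins on }[N]_p\big)=
\begin{cases}
1&\text{if }p\ge(1+\eps)cN^{-1/2},\\
0&\text{if }p\le(1-\eps)cN^{-1/2}.
\end{cases}
\]
For the Schur game, $c=\sqrt{\arctan(3/4)}=0.802\dots$. If $[N]$ is replaced by $\Z_N$, the statement holds with $c=1/\sqrt3$ for both the Schur game and the three-term van der Waerden game.
\end{thm}

In general, $c^{-2}$ is the norm of an explicit integral operator, see Section~\ref{sec:app-rado}.

\subsection{Graph games}

For a graph $H$, let $m_2(H)$ be the maximum of $(e_F-1)/(v_F-2)$ over all subgraphs $F$ with at least three vertices. The graph is \emph{strictly $2$-balanced} if only $F=H$ attains this maximum. M\"uller and Stojakovi\'c~\cite{MS} treated cliques with at least four vertices, and Nenadov, Steger, and Stojakovi\'c~\cite{NSS} treated all strictly $2$-balanced graphs $H\ne K_3$ that contain a cycle. They showed that the winner of the unbiased $H$-game on $G_{n,p}$ changes between $c_0n^{-1/m_2(H)}$ and $c_1n^{-1/m_2(H)}$, where $c_0$ is a sufficiently small and $c_1$ a sufficiently large constant depending on $H$.

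We show that the ratio of the two constants can be made to tend to one as $H$ grows, and we find their asymptotic value. Define
\[
  \eta(s,b)=\big(10s^2(b+1)^8\big)^{-1/(s-1)}=1-O\left(\frac{\log(bs)}{s}\right).
\]

\begin{thm}\label{thm:graphs}
Let $H$ be a strictly $2$-balanced graph with $s\ge11$ edges, let $b\ge1$, and set
\[
  \hat p=(b+1)\big(|\Aut(H)|/2\big)^{1/(s-1)}\,n^{-1/m_2(H)}.
\]
Then
\[
\lim_{n\to\infty}\Pr\big(\text{Maker wins the $(1:b)$ $H$-game on }G_{n,p}\big)=
\begin{cases}
1&\text{if }p\ge\hat p,\\
0&\text{if }p\le\eta(s,b)\,\hat p.
\end{cases}
\]
\end{thm}

In particular, for the unbiased $K_k$-game and $C_k$-game, both $c_0$ and $c_1$ can be taken to be $2+O(\log k/k)$.

\subsection{Long progressions}

The same method applies to the van der Waerden game.

\begin{thm}\label{thm:vdw}
Let $k\ge20$ and $b\ge1$, and set $\hat p=(b+1)(2k/N)^{1/(k-1)}$. In the $(1:b)$ game for $k$-term arithmetic progressions on $[N]_p$, a.a.s.\ Maker wins if $p\ge\hat p$ and Breaker wins if $p\le\eta(k,b)\,\hat p$.
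\end{thm}

\begin{remark}
Unlike Theorem~\ref{thm:rado}, Theorems~\ref{thm:graphs} and~\ref{thm:vdw} fall short of sharpness. Whether these thresholds are sharp for a fixed graph $H$, or for a fixed $k\ge4$, remains open.
\end{remark}

\subsection{Organisation}

Section~\ref{sec:main} states the two general theorems and Section~\ref{sec:outline} outlines their proofs. After collecting some tools in Section~\ref{sec:tools}, we prove the theorems in Sections~\ref{sec:triples} and~\ref{sec:large}. The results above are derived in Section~\ref{sec:applications}.

\section{The main results}\label{sec:main}

Throughout, $\cH$ is a sequence of nonempty $s$-uniform hypergraphs with vertex set $V$, where $N=|V|\to\infty$, and $\cH_p=\cH[V_p]$. We write $\Delta_t=\Delta_t(\cH)$ for the largest number of edges containing a set of $t$ vertices. For distinct $x,x'\in V$, let $\tw(x,x')$ be the number of $(s-1)$-element sets $T$ such that both $T\cup\{x\}$ and $T\cup\{x'\}$ are edges.

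\subsection{Triples}

Let $D$ be the symmetric matrix with zero diagonal whose entry $D_{xy}$ is the number of edges containing $x$ and $y$, and let $\rho(\cH)$ be its largest eigenvalue.

\begin{thm}\label{thm:triples}
Suppose that $\cH$ is $3$-uniform, $\Delta_2(\cH)=O(1)$, and $e(\cH)=\Omega(N^2)$. Then, for every $\eps>0$,
\[
\Pr\big(\text{Maker wins the unbiased game on }\cH_p\big)\to
\begin{cases}
1&\text{if }p\ge(1+\eps)\rho(\cH)^{-1/2},\\
0&\text{if }p\le(1-\eps)\rho(\cH)^{-1/2}.
\end{cases}
\]
\end{thm}

No symmetry or regularity of $\cH$ is required. The largest eigenvalue plays a similar role in the theorem of Bollob\'as, Borgs, Chayes, and Riordan~\cite{BBCR} on percolation in dense graphs.

\subsection{Large winning sets}

Let $\pH=(N/e(\cH))^{1/(s-1)}$. We make three assumptions, in which $\gamma$ is a positive constant.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} \emph{Non-clusteredness.} For $2\le t\le s-1$, we have $\Delta_t\cdot\pH^{s-t}\le N^{-\gamma}$.
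\item\label{A2} \emph{No twins.} For all distinct $x,x'\in V$, we have $\tw(x,x')\cdot\pH^{s-1}\le N^{-\gamma}$.
\item\label{A3} \emph{Breaker wins on typical bounded sets.} For every $K$ and every $p=O(\pH)$, a.a.s.\ Breaker wins the $(1:b)$ game on $\cH[S]$ for all $S\subseteq V_p$ with $|S|\le K$.
\end{enumerate}
Assumption~\ref{A1} is the polynomial form of the non-clusteredness condition of~\cite{FKSS}.

\begin{thm}\label{thm:large}
Let $s\ge11$ and $b\ge1$, and suppose that $\cH$ satisfies \ref{A1}--\ref{A3}. Then
\[
\Pr\big(\text{Maker wins the $(1:b)$ game on }\cH_p\big)\to
\begin{cases}
1&\text{if }p^{s-1}e(\cH)/N\ge b(b+1)^{s-2},\\
0&\text{if }3s\Delta_1p^{s-1}\le(b+1)^{s-9}.
\end{cases}
\]
\end{thm}

\section{An outline of the proofs}\label{sec:outline}

When the edges are triples, Maker can walk along a path with Breaker's replies forced at every step. She therefore wins if two cycles meet in a single vertex. Above $\rho(\cH)^{-1/2}$, we grow trees of polynomial size in $\cH_p$ and then sprinkle a few more vertices to close two such cycles. Below this density, $\cH_p$ may contain small dense configurations that rule out a pairing strategy. We show, however, that no connected set can be built with two steps that each close a cycle through one new vertex, and that this alone suffices for Breaker.

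In Theorem~\ref{thm:large}, the $1$-statement is a short consequence of a criterion of Beck, and the work lies in the $0$-statement. A typical vertex of $\cH_p$ now lies in exponentially many (in $s$) edges. We use Beck's decomposition into a big game and a small game~\cite{Bec08}. Breaker uses a potential function to prevent nearly completed edges from forming a component of logarithmic size, and he defends each nearly completed edge with a pair of its remaining vertices. Disjoint pairs exist only if small families of edges overlap little. This fails for $H$-games, as $G_{n,p}$ contains many dense clusters of copies of $H$. We prove that these clusters form disjoint bounded sets and that every other edge meets their union in at most two vertices. Breaker can then play on them separately.

\section{Preliminaries and tools}\label{sec:tools}

\subsection{Games}

We use the following standard facts without comment. Allowing Breaker to claim fewer than $b$ vertices does not change the winner. If Breaker wins on each of several vertex-disjoint hypergraphs, then he wins on their union, by always answering where Maker has just played. Finally, Breaker wins if there are disjoint pairs of vertices such that every edge contains one of them.

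\begin{thm}[Erd\H{o}s and Selfridge~\cite{ES}]\label{thm:ES}
If $\sum_{A\in\cG}2^{-|A|}<1/2$, then Breaker wins the unbiased game on $\cG$.
\end{thm}

\begin{thm}[Beck~\cite{Bec82}]\label{thm:Beck}
If $\cG$ is $s$-uniform and $e(\cG)>b^2(b+1)^{s-3}\Delta_2(\cG)\,v(\cG)$, then Maker wins the $(1:b)$ game on $\cG$.
\end{thm}

\subsection{Growth sequences}

\begin{dfn}
A \emph{growth sequence} in a hypergraph starts with a single vertex. Each step adds to the current set $U$ an edge $A$ that meets $U$ and is not contained in $U$. The vertices of $A\cap U$ are \emph{old} and those of $A\setminus U$ are \emph{new}. The step is \emph{degenerate} if it has at least two old vertices.
\end{dfn}

A set of vertices is \emph{connected} if it is the final set of a growth sequence. Every growth sequence inside a connected set can be extended to cover that set. A \emph{tree} is the hypergraph formed by a growth sequence with no degenerate steps. A family of edges is \emph{connected} if its intersection graph is connected.

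We shall use the layered procedure of~\cite[Section~7]{FKSS} to assign to each connected set $U$ a \emph{canonical} growth sequence in $\cH[U]$. List the vertices in order of arrival, breaking all ties by a fixed rule. Make a degenerate step whenever one is available. Otherwise, take the earliest listed vertex that lies in an edge of $\cH[U]$ not yet covered, and add such an edge. The positions in the list of the vertices used in non-degenerate steps form a nondecreasing sequence.

A \emph{layer} is the set of vertices added by one non-degenerate step and the run of degenerate steps that follows it. When a layer begins, no degenerate step is available, so every uncovered edge has at most one vertex in the current set. This gives the following.

\begin{obs}\label{obs:layer}
Every edge of $\cH[U]$ has at least $s-1$ vertices in the last layer that it meets.
\end{obs}

\section{Games on triples}\label{sec:triples}

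In this section, we prove Theorem~\ref{thm:triples}. Write $\rho=\rho(\cH)$. Since $6e(\cH)/N\le\rho\le\Delta_2N$, we have $\rho=\Theta(N)$. A \emph{path} of length $j$ from $x_0$ consists of edges $\{x_{i-1},x_i,z_i\}$, $1\le i\le j$, where all the $x_i$ and $z_i$ are distinct. A \emph{cycle} is defined in the same way, except that $j\ge3$ and $x_j=x_0$; we call the $x_i$ its \emph{joints}. Any two vertices of a tree are the ends of a path in it.

\subsection{The 0-statement}

The $0$-statement is immediate from the next two lemmas. When $p\le cN^{-1/2}$ for a small constant $c$, a statement like the first one is proved in~\cite[Section~7]{FKSS}.

\begin{lemma}
If $p\le(1-\eps)\rho^{-1/2}$, then a.a.s.\ no growth sequence in $\cH_p$ has two degenerate steps.
\end{lemma}

\begin{proof}
Suppose that there is such a sequence and stop it after its second degenerate step. From each old vertex of a degenerate step, trace backwards: as long as the current vertex was introduced by a non-degenerate step, mark that step and move to its old vertex. The marked steps and the two degenerate steps span a set that can be built as follows. Start with a vertex, attach two paths, make a degenerate step, attach two more paths, and make another degenerate step. Each path starts at a vertex already present, is otherwise new, and may be empty.

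The number of paths of length $j\ge1$ from a vertex $x$ is at most
\[
  (D^j\mathbf 1)_x\le\Delta_2\sqrt N\cdot\|D^{j-1}\mathbf 1\|_2\le\Delta_2N\rho^{j-1}=O(\rho^j).
\]
If the four paths have total length $\ell$, then the set has $2\ell+3$ vertices. There are $O((\ell+1)^{12})$ choices for the lengths of the paths, their starting points, and the edges of the degenerate steps. The expected number of such sets in $V_p$ is thus
\[
  O(Np^3)\cdot\sum_{\ell\ge0}(\ell+1)^{12}(\rho p^2)^\ell=O(N^{-1/2}).\qedhere
\]
\end{proof}

\begin{lemma}
If no growth sequence in a $3$-uniform hypergraph $\cG$ has two degenerate steps, then Breaker wins the unbiased game on $\cG$.
\end{lemma}

\begin{proof}
Suppose not, and let $S$ be a minimal set such that Maker wins on $\cG[S]$. Then $S$ is connected.

We claim that every growth sequence with final set $S$ ends with a degenerate step. Otherwise, its last step adds an edge $\{x,y,z\}$ in which $y$ and $z$ are new. If some edge of $\cG[S]$ contained exactly one of $y$ and $z$, then adding this edge and then $\{x,y,z\}$ would be two degenerate steps. So every edge meeting $\{y,z\}$ contains both vertices. Breaker wins by pairing $y$ with $z$ and following his winning strategy on $S\setminus\{y,z\}$, a contradiction.

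Since growth sequences in $\cG[S]$ extend to cover $S$, the claim implies:
\begin{equation}\label{eq:proper}
\text{no growth sequence inside a proper subset of $S$ has a degenerate step.}
\end{equation}
Take a growth sequence with final set $S$ and let $\ell$ be its number of steps. Exactly one step is degenerate, so $|S|=2\ell$ and any $j$ of its edges cover at least $2j$ vertices. By Hall's theorem, these $\ell$ edges contain disjoint pairs. Since Maker wins, $\cG[S]$ has a further edge. Fix $\ell+1$ edges of $\cG[S]$.

Let $w\in S$. In a growth sequence inside $S\setminus\{w\}$, each step covers only one additional edge. Indeed, a second one would either have two old vertices or share two vertices with the edge just added, and both cases contradict~\eqref{eq:proper}. Hence a component of $\cG[S\setminus\{w\}]$ with $v$ vertices has $(v-1)/2$ edges, and $S\setminus\{w\}$ spans at most $\ell-1$ edges. Thus every $w\in S$ lies in at least two of the fixed edges, so $3(\ell+1)\ge4\ell$ and $\ell\le3$.

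Maker needs three vertices, so $|S|\ge5$. Therefore $\ell=3$ and each of the six vertices lies in exactly two of the four fixed edges. By~\eqref{eq:proper}, no two edges share two vertices, so all degrees are at most two and there are no other edges. The two edges through Maker's first vertex $x$ miss exactly one vertex, which lies in both remaining edges. Breaker claims this vertex and then pairs the two free vertices in each edge through $x$. He wins, a contradiction.
\end{proof}

\subsection{The 1-statement}

Maker's forcing argument is well known, see for example~\cite{GGS}.

\begin{obs}\label{obs:eight}
If two cycles share exactly one vertex $x$, which is a joint of both, then Maker wins.
\end{obs}

\begin{proof}
Maker claims $x$. Breaker's reply misses one of the cycles, say the one with joints $x=x_0,\dotsc,x_{j-1}$. Maker claims $x_1,x_2,\dotsc$ in turn, and Breaker must answer $x_i$ with $z_i$. When she claims $x_{j-1}$, she threatens to win at both $z_{j-1}$ and $z_j$.
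\end{proof}

We first replace the top eigenvector of $D$ by a vector whose nonzero entries are comparable.

\begin{lemma}\label{lem:weights}
For every $\delta\in(0,1/4)$, there are a constant $c>0$, a nonempty set $V'\subseteq V$, and $\varphi\colon V\to[0,1]$ vanishing outside $V'$ such that $\varphi(x)\ge c$ and $(D\varphi)_x\ge(1-2\delta)\rho\,\varphi(x)$ for all $x\in V'$.
\end{lemma}

\begin{proof}
Start with $V'=V$. Let $\rho'$ be the largest eigenvalue of the principal submatrix of $D$ indexed by $V'$, and let $\psi$ be a nonnegative unit eigenvector for it. If $\psi(x)^2\le\delta/N$ for some $x\in V'$, delete $x$ and repeat. Setting the $x$-coordinate of $\psi$ to zero changes the value of the quadratic form to $(1-2\psi(x)^2)\rho'$. Thus each deletion multiplies $\rho'$ by at least $1-2\delta/N$, and $\rho'\ge(1-2\delta)\rho$ throughout. In particular, the process stops with $V'$ nonempty. At that point,
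\[
  \sqrt{\delta/N}<\psi(x)\le\Delta_2\sqrt N/\rho'=O(N^{-1/2})
\]
for all $x\in V'$, and we may take $\varphi=\psi/\max\psi$.
\end{proof}

Apply the lemma with $\delta$ so small that $(1+\eps/2)(1-2\delta)\ge1$. Since $(D\varphi)_y=\Omega(N)$ for $y\in V'$, there is a constant $c'>0$ such that
\begin{equation}\label{eq:mindeg}
\text{every $y\in V'$ satisfies $D_{xy}\ge1$ for at least $c'N$ vertices $x\in V'$.}
\end{equation}
Let $p_1=(1+\eps/2)\rho^{-1/2}$ and $q=(\eps/4)\rho^{-1/2}$, and let $Z\sim V_{p_1}$ and $Z_0,Z_1\sim V_q$ be independent. It suffices to show that a.a.s.\ Maker wins on $\cH[Z\cup Z_0\cup Z_1]$.

\begin{lemma}\label{lem:trees}
For every fixed $r$, a.a.s.\ $\cH[Z\cup Z_0]$ contains $r$ vertex-disjoint trees, with at most $N^{0.45}$ vertices in total, each of which has at least $N^{0.4}$ vertices in $V'$.
\end{lemma}

\begin{proof}
A.a.s.\ we can choose $r$ disjoint batches of $\lceil N^{0.01}\rceil$ \emph{roots} in $Z_0\cap V'$. We grow trees from them by exposing $Z$ gradually. We maintain a set $Y\subseteq Z\cup Z_0$, initially the set of all roots, and give up if $|Y|$ ever exceeds $N^{0.45}$.

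There is one run for each batch. At its start, the roots in that batch are the only \emph{active} vertices. In each round, we take an active vertex $x$ and deactivate it. If
\[
  \sum_{x'\in Y\setminus\{x\}}\tw(x,x')>N/\log N,
\]
we call $x$ \emph{spoiled} and do nothing else. Otherwise, we find all pairs $P\subseteq Z\setminus Y$ with $P\cup\{x\}\in\cH$ and add their vertices to $Y$. Such a pair is \emph{accepted} if it is disjoint from the others. For each accepted pair $P$, we add $P\cup\{x\}$ to the tree containing $x$ and activate the vertices of $P\cap V'$. The run succeeds, and ends, if it lasts $\lceil N^{0.42}\rceil$ rounds. In that case, one of its trees has at least $N^{0.4}$ vertices in $V'$. It remains to show that a.a.s.\ all runs succeed.

Consider a round in which $x$ is not spoiled. Given the history, $Z\setminus Y$ is distributed as $(V\setminus Y)_{p_1}$ conditioned on a decreasing event $\cE$. This event is an intersection of constraints $A\setminus Y\not\subseteq Z$, where each $A$ is an edge that meets $Y$. By Harris's inequality, the conditional second moment of the number of pairs found is at most the unconditional one, which is $O(1)$. In particular, Markov's inequality shows that a.a.s.\ we never give up.

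Call a pair $P$ with $P\cup\{x\}\in\cH$ \emph{clean} if $P\cap Y=\emptyset$ and $P\cup\{x\}$ is the only edge inside $Y\cup P$ that meets $P$. All but $O(|Y|^2)+N/\log N=o(N)$ of these pairs are clean. Fix a clean pair $P$, and let $Q$ be the set of vertices outside $Y\cup P$ that form an edge with a vertex of $Y$ and a vertex of $P$. Then $|Q|=O(|Y|)$. Let $\cE'\supseteq\cE$ be the intersection of those constraints that involve no vertex of $P\cup Q$. The events $P\subseteq Z$, $Q\cap Z=\emptyset$, and $\cE'$ are independent, and together they imply that $\cE$ holds and $P$ is accepted. Hence $P$ is accepted with conditional probability at least $p_1^2(1-p_1)^{|Q|}=(1-o(1))p_1^2$.

Let $W$ be the total $\varphi$-weight of the vertices in the current run that are active or spoiled, and let $\xi$ be its change in one round. If $x$ is spoiled, then $\xi=0$. Otherwise, conditionally on the history, $\xi\ge-1$, $\Ex[\xi^2]=O(1)$, and
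\[
  \Ex[\xi]\ge(1-o(1))p_1^2\big((D\varphi)_x-o(N)\big)-\varphi(x)\ge\eps\varphi(x)/2-o(1)\ge c\eps/4.
\]
Since $e^u\le1+u+u^2$ for $u\le1$, there is a constant $\theta>0$ for which $e^{-\theta W}$ is a supermartingale. Initially $W\ge cN^{0.01}$, so a.a.s.\ $W>\log^2N$ throughout the run.

On the other hand, $\sum_{x\ne x'}\tw(x,x')=O(N^2)$, so the same sum restricted to $Z\cup Z_0$ has expectation $O(N)$. Thus a.a.s.\ at most $\log^2N$ vertices are ever spoiled. Together with $W>\log^2N$, this shows that there is always an active vertex.
\end{proof}

Apply Lemma~\ref{lem:trees} with $r=\lceil4/c'\rceil$. In the $i$th tree, choose a set $S_i\subseteq V'$ of $m=\lceil N^{0.4}\rceil$ vertices. Let $X_i$ be the set of vertices $x$ with $D_{xy}\ge1$ for at least $c'm/2$ vertices $y\in S_i$. By~\eqref{eq:mindeg}, $|X_i|\ge c'N/2$. Hence $\sum_i|X_i|\ge2N$, and we may assume that $|X_1\cap X_2|\ge N/r^2$.

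A \emph{connector} consists of four edges $\{x,y_i,z_i\}$, $1\le i\le4$, on nine distinct vertices, where $y_1,y_2\in S_1$, $y_3,y_4\in S_2$, and the five \emph{outer} vertices $x,z_1,\dotsc,z_4$ lie outside the trees. Choosing $x\in X_1\cap X_2$ gives $\Omega(Nm^4)$ candidates. Only $O(N^{0.45}m^4)$ of them have an outer vertex in a tree, and only $O(Nm^3)$ others have a repeated vertex. So the number of connectors whose outer vertices lie in $Z_1$ has expectation $\mu=\Omega(Nm^4q^5)=\Omega(N^{0.1})$.

For $1\le j\le5$, any $j$ given vertices are outer vertices of $O(m^{5-j})$ connectors. Indeed, once $x$ is known, each of $y_i$ and $z_i$ determines the other up to $O(1)$ choices; and if $x$ is not given, then a given $z_i$ leaves $O(m)$ choices for it. As $mq\le1$, the variance of our count is $O(\mu)$. By Chebyshev's inequality, a.a.s.\ some connector has all its outer vertices in $Z_1$. Together with the tree paths from $y_1$ to $y_2$ and from $y_3$ to $y_4$, it forms two cycles as in Observation~\ref{obs:eight}. This proves Theorem~\ref{thm:triples}.\qed

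\section{Knots and dangerous edges}\label{sec:large}

In this section, we prove Theorem~\ref{thm:large}.

\subsection{The 1-statement}

We may assume that $p^{s-1}e(\cH)/N=b(b+1)^{s-2}$, so that $p=\Theta(\pH)$. As $\Delta_2\ge e(\cH)/N^2$, assumption~\ref{A1} gives $\pH N\ge N^\gamma$. Thus a.a.s.\ $|V_p|=(1+o(1))pN$. The number of edges of $\cH_p$ has mean $\mu=b(b+1)^{s-2}pN$ and variance at most $\mu\sum_{t=1}^s\binom st\Delta_tp^{s-t}$. This is $o(\mu^2)$, by~\ref{A1} and the bound $\Delta_1\le N\Delta_2$. Again by~\ref{A1}, the expected number of pairs of edges of $\cH_p$ sharing at least two vertices is $o(\mu)$. Deleting one edge from each such pair a.a.s.\ leaves $(1-o(1))\mu$ edges and maximum pair degree one. Since $b(b+1)^{s-2}>b^2(b+1)^{s-3}$, Theorem~\ref{thm:Beck} applies.

\subsection{Connected sets of logarithmic size}

For the rest of the section, set
\[
  \beta=(b+1)^{s-9}\ge4,\qquad m=\lceil3\log_2N\rceil,\qquad M=s^2m,
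\]
and assume that $s\Delta_1p^{s-1}\le\beta/3$. In particular, $p=O(\pH)$. A step of a growth sequence that adds $A$ to $U$ is \emph{exceptional} if it is degenerate or if $(A\setminus U)\cup\{x\}\in\cH$ for some $x\in U\setminus A$.

\begin{lemma}\label{lem:typical}
There is a constant $L$ such that a.a.s.\ the following hold.
\begin{enumerate}[label=(\roman*)]
\item\label{T1} For each $u\le M$, there are at most $N^2\beta^{u/(s-1)}$ connected subsets of $V_p$ of size $u$.
\item\label{T2} For each connected $U\subseteq V_p$ with $|U|\le M$, the canonical sequence of $U$ has at most $L$ exceptional steps.
\item\label{T3} Each set of $s-1$ vertices lies in at most $L$ edges of $\cH_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count connected sets of size $u\le M$ whose canonical sequence has $i$ exceptional steps and $j$ other steps, giving each new vertex weight $p$. There are $N$ choices for the first vertex and at most $M^i$ for the places of the exceptional steps in the sequence. The positions of the old vertices of the other steps are nondecreasing, so they can be chosen in at most $\binom{u+j}{j}$ ways. Each of these steps then contributes a factor of at most $\Delta_1p^{s-1}$. By~\ref{A1} and~\ref{A2}, each exceptional step contributes at most
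\[
  \sum_{t=2}^{s-1}M^t\Delta_tp^{s-t}+M^2p^{s-1}\max_{x\ne x'}\tw(x,x')=O(M^sN^{-\gamma}).
\]
The binomial theorem gives $\binom{u+j}{j}\le s^j\big(s/(s-1)\big)^u\le s^je^{u/(s-1)}$. As $j\le u/(s-1)$, the expected number of such sets in $V_p$ is at most
\[
  N^{1-\gamma i/2}\,e^{u/(s-1)}(\beta/3)^j\le N^{1-\gamma i/2}\beta^{u/(s-1)}.
\]
Since $i,j,u\le M=O(\log N)$ and $\beta^{M}=N^{O(1)}$, Markov's inequality gives~\ref{T1} and, for large $L$, also~\ref{T2}. Finally, the expected number of sets violating~\ref{T3} is at most $s\,e(\cH)p^s(\Delta_{s-1}p)^L=O(N^{1-\gamma L})$.
\end{proof}

From now on, assume that $V_p$ has these three properties and that $N$ is large.

\begin{lemma}\label{lem:forest}
There is a constant $L'$ with the following property. If $U\subseteq V_p$ is connected and $|U|\le M$, then all but at most $L'$ edges of $\cH[U]$ can be ordered so that each meets the union of its predecessors in at most one vertex.
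\end{lemma}

\begin{proof}
The edges added in the non-degenerate steps of the canonical sequence come in such an order. Assign every other edge of $\cH[U]$ to the last layer it meets. By Observation~\ref{obs:layer}, it has at least $s-1$ vertices in that layer. A layer with no exceptional step consists of the $s-1$ new vertices of a single step, and by the definition of an exceptional step it receives no edge. By~\ref{T2}, there are at most $L$ other layers, each with at most $(L+1)s$ vertices. By~\ref{T3}, we may take $L'=L^22^{(L+1)s}$.
\end{proof}

\subsection{Knots}

\begin{dfn}
A \emph{knot} is a nonempty connected family of edges of $\cH_p$, covering at most $M$ vertices, in which every edge has at least three vertices that lie in other edges of the family. An edge of $\cH_p$ is \emph{ordinary} if it belongs to no knot. Let $R$ be the set of vertices covered by knots.
\end{dfn}

\begin{lemma}\label{lem:knots}
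Let $K=(s+1)L'$.
\begin{enumerate}[label=(\alph*)]
\item\label{K1} Every knot has at most $K$ edges, and distinct maximal knots are vertex-disjoint.
\item\label{K2} Every ordinary edge has at most two vertices in $R$.
\item\label{K3} Every family of at most $sm$ ordinary edges can be ordered so that each edge meets the union of its predecessors in at most two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cF$ be a knot. By Lemma~\ref{lem:forest}, we may partition it into $\cF_0$ and $\cF_1$ so that $|\cF_1|\le L'$ and $\cF_0$ has an ordering as in that lemma. Write $d(v)$ for the degree of $v$ in $\cF_0$. The ordering shows that $\sum_{v\in\bigcup\cF_0}(d(v)-1)\le|\cF_0|$. Now count the pairs $(A,v)$ such that $v\in A\in\cF_0$ and $v$ lies in another edge of $\cF$. There are at least $3|\cF_0|$ of them. At most $2|\cF_0|$ have $d(v)\ge2$. At most $sL'$ have $d(v)=1$, since then $v$ lies in an edge of $\cF_1$. Thus $|\cF_0|\le sL'$ and $|\cF|\le K$. As $2sK\le M$, the union of two knots with a common vertex is again a knot. This proves~\ref{K1}.

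Suppose that an ordinary edge $A$ has three vertices in $R$, and choose a knot covering each of them. These knots and $A$ cover at most $s(3K+1)\le M$ vertices, so together they form a knot. This contradiction proves~\ref{K2}.

Finally, every nonempty family of at most $sm$ ordinary edges contains an edge that meets the union of the others in at most two vertices, for otherwise each of its components would be a knot. Placing this edge last and repeating proves~\ref{K3}.
\end{proof}

\subsection{Breaker's strategy}

By~\ref{A3} and Lemma~\ref{lem:knots}\ref{K1}, a.a.s.\ Breaker wins on the vertex set of each maximal knot. He answers every move in $R$ according to these strategies, which takes care of all edges that are not ordinary. It remains to describe how he answers the moves outside $R$.

Let $\cU$ be the collection of all sets $U=\bigcup\cF$, where $\cF$ is a connected family of ordinary edges with $m\le|\cF|\le sm$. By Lemma~\ref{lem:knots}\ref{K3}, we have $(s-2)|\cF|\le|U|\le M$. Consequently,
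\begin{equation}\label{eq:target}
  t(U):=\frac{s-8}{s-2}\,|U|\le|U|-6|\cF|.
\end{equation}
Moreover, Lemma~\ref{lem:typical}\ref{T1} and the definition of $\beta$ give
\begin{equation}\label{eq:initial}
  \sum_{U\in\cU}(b+1)^{-t(U)}\le\sum_{u=(s-2)m}^{M}N^2(b+1)^{-u/(s-2)}\le MN^22^{-m}<\frac1{b+1}.
\end{equation}

Breaker maintains a set $X$ of Maker's vertices, a set $B$ of his own vertices, a set $F$ of \emph{frozen} vertices, and a family $\cD$ of \emph{dangerous} edges. All four are initially empty. A vertex of $V_p$ is \emph{open} if it lies outside $R\cup X\cup B\cup F$; open vertices will always be unclaimed. An ordinary edge is \emph{alive} if it is disjoint from $B$. Define
\[
  \Phi=\sum_{U\in\cU,\ U\cap B=\emptyset}(b+1)^{|U\cap X|-t(U)},
\]
and let the \emph{weight} $w(y)$ of a vertex $y$ be the sum of the terms with $y\in U$.

When Maker claims an open vertex $x$, Breaker proceeds as follows.
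\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} He adds $x$ to $X$.
\item\label{S2} As long as some alive edge outside $\cD$ has at most four open vertices, he adds one such edge to $\cD$ and freezes its open vertices.
\item\label{S3} In each edge that has just become dangerous, he chooses a pair of newly frozen vertices, so that all these pairs are disjoint.
\item\label{S4} He repeats the following $b$ times, or until no vertex is open: he claims an open vertex of largest weight and adds it to $B$.
\end{enumerate}
When Maker claims a frozen vertex, Breaker claims its partner, if it has an unclaimed one, and does nothing else.

\begin{lemma}\label{lem:components}
At all times, every component of $\cD$ has fewer than $m$ edges.
\end{lemma}

\begin{proof}
We first check that $\Phi<1$ after each execution of~\ref{S1}. The first time, this follows from~\eqref{eq:initial}. Consider a later execution, for a vertex $x$, and let $w(x)$ denote its weight just beforehand. Adding $x$ to $X$ increases $\Phi$ by $b\,w(x)$. However, $x$ was open throughout the preceding execution of~\ref{S4}, and its weight was then at least $w(x)$. So each of Breaker's $b$ choices decreased $\Phi$ by at least $w(x)$, and the inequality is preserved.

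Now consider the first moment at which some component $\cF$ of $\cD$ has at least $m$ edges. The edge just added has merged at most $s$ components, so $|\cF|\le sm$ and $U=\bigcup\cF$ belongs to $\cU$. A dangerous edge is alive when it enters $\cD$ and has no open vertices afterwards. Hence $U\cap B=\emptyset$ and $U\subseteq R\cup X\cup F$. Every frozen vertex of $U$ was frozen by a dangerous edge containing it, and this edge belongs to $\cF$. Thus $|U\cap F|\le4|\cF|$. By Lemma~\ref{lem:knots}\ref{K2}, $|U\cap R|\le2|\cF|$. Now~\eqref{eq:target} gives $|U\cap X|\ge t(U)$, so $\Phi\ge1$. This is a contradiction, as~\ref{S2} does not change $\Phi$.
\end{proof}

\begin{lemma}
Step~\ref{S3} can always be carried out.
\end{lemma}

\begin{proof}
Before each move of Maker, every alive edge outside $\cD$ has at least five open vertices. This holds initially since $s-2\ge5$, it is restored by~\ref{S2}, and it is preserved by~\ref{S4} and by moves at vertices that are not open. Therefore, an edge that becomes dangerous in the current round has at least four open vertices just after~\ref{S1}, and all of them are frozen during~\ref{S2}. By Lemmas~\ref{lem:components} and~\ref{lem:knots}\ref{K3}, the new dangerous edges in each component of $\cD$ can be ordered so that each meets the union of its predecessors in at most two vertices. Each of them then has two newly frozen vertices outside its predecessors, and these pairs are disjoint.
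\end{proof}

Pairs chosen in different rounds are disjoint, and both vertices of a pair are unclaimed when it is chosen. Hence Maker never completes a dangerous edge. Before each of her moves, every other ordinary edge contains a vertex of Breaker or at least five unclaimed vertices. So she never completes an ordinary edge, and the proof of Theorem~\ref{thm:large} is finished.\qed

\section{Applications}\label{sec:applications}

\subsection{Equations in three variables}\label{sec:app-rado}

We prove Theorem~\ref{thm:rado}. Let $\cH$ be the hypergraph of solutions to~\eqref{eq:rado} with distinct entries in $[N]$. It has $\Omega(N^2)$ edges and $\Delta_2\le6$. By Theorem~\ref{thm:triples}, it suffices to show that $\rho(\cH)/N$ converges.

Let $\Pi$ be the set of distinct orderings $(\alpha_1,\alpha_2,\alpha_3)$ of $(a_1,a_2,a_3)$. The linear forms $-(\alpha_1x+\alpha_2y)/\alpha_3$ that they define differ from one another and from $x$ and $y$. So, for all but $O(N)$ pairs $(x,y)$, the entry $D_{xy}$ is the number of these forms whose value at $(x,y)$ lies in $[N]$. Let $a=|a_1a_2a_3|$, equip $[0,1]\times\Z_a$ with the uniform probability measure, and define the kernel
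\[
  \kappa\big((x,i),(y,j)\big)=\sum_{(\alpha_1,\alpha_2,\alpha_3)\in\Pi}\mathbf 1\big[\alpha_3\mid\alpha_1i+\alpha_2j\big]\cdot\mathbf 1\big[0\le-(\alpha_1x+\alpha_2y)/\alpha_3\le1\big].
\]
Discard fewer than $a$ vertices so that $a$ divides $N$; this changes $\rho(\cH)$ by $o(N)$. Split $[0,1]$ into $N/a$ equal intervals and identify $x\in[N]$ with the $\lceil x/a\rceil$th interval in the copy of $[0,1]$ indexed by $x\bmod a$. Then $D$ becomes a bounded kernel that differs from $\kappa$ on a set of measure $O(1/N)$. Hence $\rho(\cH)/N$ tends to the norm $\|\kappa\|$ of the integral operator with kernel $\kappa$, and $c=\|\kappa\|^{-1/2}$.

For the Schur game, $a=1$ and $\kappa(x,y)=1+\mathbf 1[x+y\le1]$ almost everywhere. Let $\theta=\arctan(1/2)$ and $\omega=\pi/2-2\theta=\arctan(3/4)$. The function $f(x)=\cos(\omega x+\theta)$ is positive on $[0,1]$ and, since $\cos\theta=2\sin\theta$,
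\[
  \int_0^1f+\int_0^{1-x}f=\frac{\cos\theta-\sin\theta}{\omega}+\frac{f(x)-\sin\theta}{\omega}=\frac{f(x)}{\omega}.
\]
A positive eigenfunction of a nonnegative symmetric kernel belongs to its norm, so $c=\sqrt\omega$.

In $\Z_N$, both hypergraphs have $\Delta_2\le4$. For three-term progressions, every row of $D$ has sum $3N+O(1)$. For Schur triples, all but $O(N)$ entries of $D$ equal $3$. In both cases, $\rho(\cH)=(3+o(1))N$.\qed

\subsection{Graphs}

We prove Theorem~\ref{thm:graphs}. Let $\cH$ be the hypergraph of copies of $H$ in $K_n$, so that $N=\binom n2$. It is regular, with
\[
  \Delta_1/s=e(\cH)/N=(2+o(1))\,n^{v_H-2}/|\Aut(H)|,
\]
and thus $\pH=\Theta(n^{-1/m_2(H)})$.

Suppose that $2\le t\le s-1$ edges of a copy of $H$ span $v$ vertices. They lie in $O(n^{v_H-v})$ copies, and $n^{v_H-v}\pH^{s-t}=\Theta\big(n^{2-v+(t-1)/m_2(H)}\big)$. The exponent is negative because $H$ is strictly $2$-balanced, which gives~\ref{A1}. For the same reason, $H$ has minimum degree at least two. So if $T\cup\{x\}$ and $T\cup\{x'\}$ are distinct copies of $H$, then the $v_H$ vertices spanned by $T$ include the three or four endpoints of $x$ and $x'$. Hence $\tw(x,x')\pH^{s-1}=O(1/n)$, which gives~\ref{A2}. For the last assumption, we use the following result.

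\begin{thm}[{Nenadov, Steger, and Stojakovi\'c~\cite[Section~4]{NSS}}]
Let $H$ be a strictly $2$-balanced graph with at least four vertices. If every subgraph $F$ of a graph $G$ satisfies $e_F\le m_2(H)\,v_F$, then Breaker wins the unbiased $H$-game on $G$.
\end{thm}

When $p=O(\pH)$, a first moment calculation shows that a.a.s.\ all subgraphs of $G_{n,p}$ with at most $K$ edges satisfy this condition. So~\ref{A3} holds. Finally, $\hat p^{\,s-1}e(\cH)/N=(1+o(1))(b+1)^{s-1}$, and $p=\eta(s,b)\hat p$ satisfies $3s\Delta_1p^{s-1}=(3/10+o(1))(b+1)^{s-9}$. Both statements now follow from Theorem~\ref{thm:large}.\qed

\subsection{Arithmetic progressions}

We prove Theorem~\ref{thm:vdw}. The hypergraph $\cH$ of $k$-term progressions in $[N]$ satisfies
\[
  e(\cH)=\frac{(1+o(1))N^2}{2(k-1)},\qquad\Delta_1\le\frac{kN}{k-1},\qquad\Delta_2\le\binom k2 .
\]
Thus $\pH=\Theta(N^{-1/(k-1)})$ and~\ref{A1} holds. Suppose that $T\cup\{x\}$ and $T\cup\{x'\}$ are distinct edges, and let $y<z$ be the two smallest elements of $T$. Then $x=y+\alpha(z-y)$ and $x'=y+\alpha'(z-y)$ for distinct $\alpha$ and $\alpha'$ from a finite set that depends only on $k$. Given $x$ and $x'$, this leaves $O(1)$ choices for $y$ and $z$, and hence for $T$. This gives~\ref{A2}.

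To verify~\ref{A3}, we argue as in~\cite[Section~7]{FKSS}. Let $p=O(\pH)$. The expected number of growth sequences in $\cH_p$ with at most $K$ vertices, at least $k-1$ of which are added in degenerate steps, is $O(Np\cdot p^{k-1})=o(1)$. Assume that there are none, and suppose that $S\subseteq[N]_p$ is a minimal set with at most $K$ elements on which Maker wins the unbiased game. Then $S$ is connected and its last layer $\Lambda$ has at most $2k-3$ vertices. By Observation~\ref{obs:layer}, every edge of $\cH[S]$ that meets $\Lambda$ has at least $k-1$ vertices in it. There are at most $\binom{2k-3}2\binom k2\le k^4$ such edges, and $k^42^{1-k}<1/2$ for $k\ge20$. By Theorem~\ref{thm:ES}, Breaker can block them all by playing in $\Lambda$. By minimality, he also wins on $S\setminus\Lambda$, a contradiction.

It remains to note that $\hat p^{\,k-1}e(\cH)/N\ge(b+1)^{k-1}$ for large $N$, and that $p=\eta(k,b)\hat p$ satisfies
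\[
  3k\Delta_1p^{k-1}\le\frac{6k}{10(k-1)}\,(b+1)^{k-9}\le(b+1)^{k-9}.
\]
Theorem~\ref{thm:large} completes the proof.\qed

\end{document}
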